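\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\frames}{\mathcal{F}^{d,N}_{\blam}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\smin}{\sigma_{\min}}

\title{Quantitative Full Spark for Real, Complex, and Quaternionic Frames}
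\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frame space is the variety of $d\times N$ matrices with given singular values and given column norms. Needham and Shonkwiler determined when a random element of a complex frame space is full spark, and asked about the real and quaternionic cases. We show that their trichotomy holds over all three scalar fields, and we make it quantitative. In the generic case, a given $d\times d$ submatrix has least singular value at most $\varepsilon$ with probability $O(\varepsilon^\beta)$, where $\beta=1,2,4$ is the real dimension of the scalars. For unit-norm tight frames we obtain estimates with absolute constants. The square submatrices of a uniformly random unit-norm tight frame obey a least singular value bound which is sharp in both scale and exponent, and the frame has the restricted isometry property of optimal order. These estimates come from an exact formula for the mean curvature of the frame space, together with a Lyapunov function that controls its singularities.
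\end{abstract}

\section{Introduction}

Let $\K$ be $\R$, $\C$, or the quaternions $\HH$, and put $\beta=\dim_\R\K$. A \emph{frame} for $\K^d$ is a spanning list of vectors $f_1,\dots,f_N$, which we regard as the columns of a $d\times N$ matrix $F$. It is \emph{full spark} if any $d$ of its vectors form a basis. A signal can then be recovered from any $d$ of its frame coefficients~\cite{ACM}. For the recovery to tolerate noise, the submatrices of $F$ must also be well conditioned.

Applications usually prescribe the norms of the $f_i$ and the spectrum of $FF^*$. The best-known example is the space of \emph{finite unit-norm tight frames} (FUNTFs), defined by $|f_i|=1$ and $FF^*=\frac Nd\Id$. Cahill, Mixon, and Strawn~\cite{CMS} proved that generic real and complex FUNTFs are full spark. Needham and Shonkwiler~\cite{NS} treated arbitrary norms and spectra over $\C$ using toric symplectic geometry, and asked in their final section whether their theorem holds over $\R$ and $\HH$. Both results are qualitative. Concentration estimates are available when just one of the two FUNTF constraints is imposed~\cite{KLR,BKN}. For spaces defined by both constraints, recent work concerns topology~\cite{Mare,BKNS} and sampling~\cite{FS}, and we know of no earlier conditioning estimates.

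This paper makes three contributions.
\begin{itemize}
\item Theorem~\ref{thm:main} extends the main theorem of~\cite{NS} to $\R$ and $\HH$, for all norms and spectra. Over each field it replaces ``probability zero'' by a small-ball estimate with the optimal exponent.
\item Theorem~\ref{thm:funtf} gives dimension-free estimates for random FUNTFs, for the least singular value of a square submatrix and for the restricted isometry constants. These match the estimates for Gaussian matrices.
\item Propositions~\ref{prop:curvature} and~\ref{prop:lyapunov} show that the matrix entries are approximate eigenfunctions of the Laplacian on FUNTF space, with an error that is bounded in high moments. This makes integration by parts an effective tool on a singular space with no transitive symmetry.
\end{itemize}

\paragraph{Notation and statement of the main theorems.}
Fix $N>d\ge1$ and nonincreasing lists of positive numbers $\blam=(\lambda_1,\dots,\lambda_d)$ and $\br=(r_1,\dots,r_N)$. Let $\frames$ be the set of $F\in\K^{d\times N}$ for which $FF^*$ has spectrum $\blam$. Let $\frames(\br)$ be the subset on which $|f_i|^2=r_i$ for all $i$. As in~\cite{NS}, a \emph{random} element of this compact variety is one drawn from normalized Hausdorff measure. The list $\br$ is \emph{$\blam$-admissible} if
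\begin{equation}\label{eq:admissible}
\sum_{i=1}^N r_i=\sum_{i=1}^d\lambda_i\qquad\text{and}\qquad \sum_{i=1}^k r_i\le\sum_{i=1}^k\lambda_i\quad(1\le k\le d).
\end{equation}
It is \emph{strongly $\blam$-admissible} if, in addition, all these inequalities are strict.

We write $F_I$ for the submatrix with columns in $I\subset\{1,\dots,N\}$, and $\smin$ for the least singular value. Matrices carry the inner product $\langle A,B\rangle=\re\tr(A^*B)$, with norm $|\cdot|$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. A Hermitian matrix $G$ is \emph{decomposable} if the graph with edges $\{ij:G_{ij}\ne0\}$ is disconnected. A frame is \emph{orthodecomposable} if $F^*F$ is decomposable.

\begin{thm}\label{thm:main}
Let $\K\in\{\R,\C,\HH\}$ and $N>d\ge1$.
\begin{enumerate}
\item If $\br$ is not $\blam$-admissible, then $\frames(\br)$ is empty.
\item If $\br$ is $\blam$-admissible but not strongly so, then $\frames(\br)$ is nonempty and contains no full spark frame.
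\item If $\br$ is strongly $\blam$-admissible, then the full spark frames form an open, dense subset of $\frames(\br)$ of full measure. Moreover, there is $C=C(\blam,\br)$ such that
\begin{equation}\label{eq:smallball}
\PP\big(\smin(F_I)\le\varepsilon\big)\le C\varepsilon^\beta\qquad\text{for all $|I|=d$ and $\varepsilon>0$.}
\end{equation}
If $F_I$ is singular for some $F\in\frames(\br)$ that is not orthodecomposable, then this probability is also at least a positive multiple of $\varepsilon^\beta$ for small $\varepsilon$.
\end{enumerate}
\end{thm}

The first part and the nonemptiness assertion are known over all three fields; see~\cite{NS,NSq}. For $\K=\C$, the second part and the full measure assertion are~\cite[Theorem~1.1]{NS}.

For FUNTFs we determine how the constant depends on $d$ and $N$. Recall the \emph{restricted isometry constant} $\delta_s(F)=\max_{|J|\le s}\|F_J^*F_J-\Id\|$.

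\begin{thm}\label{thm:funtf}
There are absolute constants $C,c>0$ with the following properties. Let $\K\in\{\R,\C,\HH\}$ and $2\le d\le N-2$, and let $F$ be a random FUNTF of $N$ vectors in $\K^d$.
\begin{enumerate}
\item Put $\sigma_*=\frac1d\sqrt{\frac N{N-d}}$. For all $|I|=d$ and $\varepsilon>0$,
\[
\PP\big(\smin(F_I)\le\varepsilon\sigma_*\big)\le C\varepsilon^\beta,\qquad\text{while}\qquad\PP\big(\smin(F_I)\le C\sigma_*\big)\ge c .
\]
\item For every unit vector $x\in\K^N$ and every $t>0$,
\[
\PP\big(\big||Fx|^2-1\big|\ge t\big)\le2e^{-cd\min(t,t^2)}.
\]
\item If $0<\delta<1$, $1\le s\le N$, and $s\log(eN/s)\le c\delta^2d$, then $\PP(\delta_s(F)\ge\delta)\le2e^{-c\delta^2d}$.
\end{enumerate}
\end{thm}

For $N\ge2d$, the first part has the form of Edelman's estimates~\cite{Edelman} for a Gaussian matrix with columns of typical length one. For fixed small $\delta$, the range of $s$ in the third part is the best possible for any real or complex matrix, up to the constant~\cite[Chapter~10]{FR}.

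\paragraph{Structure of the paper.}
Section~\ref{sec:scaling} studies general frame spaces through the action of positive diagonal matrices on a flag manifold. Section~\ref{sec:riemannian} develops the Riemannian geometry of FUNTF space. Both theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} describes what remains open.

\section{Scaling Structure of Frame Varieties}\label{sec:scaling}

The symplectic structure used in~\cite{NS} has no counterpart over $\R$ or $\HH$, but column rescaling is available over every field. Its use to normalize frames goes back to Barthe~\cite{Barthe} and Forster~\cite{Forster}. In this section, constants may depend on $\blam$ and $\br$.

\subsection{Gram Matrices and the Scaling Action}

Let $\widetilde\blam\in\R^N$ be $\blam$ padded with zeros, and let $\orb$ be the manifold of Hermitian matrices over $\K$ with spectrum $\widetilde\blam$. Its dimension is $\beta$ times the number of pairs $a<b$ with $\widetilde\lambda_a\ne\widetilde\lambda_b$. The map $F\mapsto F^*F$ is a smooth bundle $\frames\to\orb$ of compact homogeneous spaces. In particular, a point of $\orb$ at distance $\delta$ from $F^*F$ has a preimage within $C\delta$ of $F$. The space $\frames(\br)$ is the preimage of
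\[
M=\{G\in\orb:\diag G=\br\}.
\]
Let $M^\circ\subset M$ consist of the indecomposable matrices, and put $n=\dim\orb-(N-1)$.

Let $\nu_1>\dots>\nu_\ell>\nu_{\ell+1}=0$ be the distinct entries of $\widetilde\blam$, and put $\gamma_j=\nu_j-\nu_{j+1}$. Each $G\in\orb$ can be written as $G=\sum_{j=1}^\ell\gamma_jP_j$. Here $P_j$ is the orthogonal projection onto the sum $E_j$ of the eigenspaces for $\nu_1,\dots,\nu_j$, and we put $d_j=\dim E_j$. For $t\in\R^N$ and $T=\diag(t)$, define $t\cdot G$ by replacing each $E_j$ with $e^TE_j$. This is a smooth action of $\R^N$ on $\orb$.

For $|I|=d$, let $Z_I\subset\orb$ be the set on which $G_{II}=F_I^*F_I$ is singular. Equivalently, $E_\ell$ meets the coordinate subspace $\K^{I^c}$ nontrivially. Thus $Z_I$ is closed and invariant under the action. In a chart of the Grassmannian, the condition says that a square matrix is singular. Hence $Z_I$ has pure codimension $\beta$.

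The role of indecomposability in the next statement is well known~\cite{DS,NS}.

\begin{prop}\label{prop:product}
Near each $G\in M^\circ$, the set $M$ is a manifold of dimension $n$, and $(t,G')\mapsto t\cdot G'$ is a local diffeomorphism $\one^\perp\times M^\circ\to\orb$ at $(0,G)$.
\end{prop}

\begin{proof}
The velocity of $P_j$ in the direction $t$ is $[[T,P_j],P_j]$. So the derivative of $t\mapsto\diag(t\cdot G)$ at $0$ is the symmetric map with quadratic form $\sum_j\gamma_j|[T,P_j]|^2$. This form vanishes only when $T$ commutes with $G$, that is, when $t$ is constant. Hence $\diag$ has the maximal rank $N-1$ at $G$, and the orbit directions are complementary to the kernel of its derivative.
\end{proof}

\subsection{Dimension Counting}

\begin{prop}\label{prop:dimension}
If $\br$ is strongly $\blam$-admissible, then $M\setminus M^\circ$ and $M\cap Z_I$ have dimension at most $n-\beta$.
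\end{prop}

\begin{proof}
By Proposition~\ref{prop:product} and invariance, $Z_I$ is locally the product of $M^\circ\cap Z_I$ with a ball of dimension $N-1$. This gives the bound for $M^\circ\cap Z_I$.

Partition $M\setminus M^\circ$ according to the $m\ge2$ indecomposable blocks of $G$ and their spectra. Let $p$ count the pairs of unequal eigenvalues that lie in different blocks. The rank computation in Proposition~\ref{prop:product} applies to each block. So the corresponding piece has dimension
\[
\dim\orb-\beta p-(N-m)=n-(\beta p-m+1).
\]
It suffices to show $p\ge m$, since $\beta m-m+1\ge\beta$.

Every block has a positive eigenvalue, because $r_i>0$. Some block $B$ has the eigenvalue $0$, because $N>d$. Pairing this zero with a positive eigenvalue of each other block gives $m-1$ pairs. If there were no further pairs, every other block would be $1\times1$, and all positive eigenvalues of $B$ would equal its entry. Then $r_i=\lambda_1$ for some $i$, contrary to strong admissibility.
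\end{proof}

\subsection{Restoring the Norms}

We need to correct the diagonal of a matrix without leaving $Z_I$. Hamilton and Moitra~\cite{HM} used scaling for a similar purpose in the Paulsen problem. Tam~\cite{Tam} proves a local square-root estimate for complex Schur--Horn fibers by a construction that does not track linear dependencies. Our argument uses Pl\"ucker coordinates, in the spirit of~\cite{GGMS}.

Call $G\in\orb$ \emph{generic} if, for every $j$, all principal $d_j\times d_j$ submatrices of $P_j$ are invertible. Generic matrices are dense in $\orb$, are preserved by the action, and lie in no $Z_I$.

\begin{prop}\label{prop:restore}
There are $C,\delta_0>0$ such that, if $G\in\orb$ and $\delta=|\diag G-\br|\le\delta_0$, then the closure of $\R^N\cdot G$ contains a point $G'\in M$ with $|G'-G|\le C\sqrt\delta$. If $G$ is generic and $\br$ is strongly $\blam$-admissible, then $G'\in\R^N\cdot G$.
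\end{prop}

\begin{proof}
Identify $\K^N$ with $\R^{\beta N}$, whose coordinates fall into blocks $B_1,\dots,B_N$ of size $\beta$. Let $(v_{j,J})_{|J|=\beta d_j}$ be a unit Pl\"ucker vector of the real subspace $E_j$. Put
\[
a_{j,J}=\gamma_jv_{j,J}^2,\qquad y_J=\big(|J\cap B_i|/\beta\big)_{i=1}^N,\qquad w_{j,J}=(y_J,e_j)\in\R^N\times\R^\ell .
\]
Discard the indices with $a_{j,J}=0$, and let $W$ be the matrix whose columns are the remaining $w_{j,J}$. The Cauchy--Binet formula gives $Wa=(\diag G,\gamma)$.

Acting by $t$ multiplies $a_{j,J}$ by $e^{2\beta\langle t,y_J\rangle}$ and by a normalizing factor depending only on $j$. So the orbit of $G$ corresponds to those vectors $(a_{j,J}e^{\langle\theta,w_{j,J}\rangle})$, with $\theta\in\R^{N+\ell}$, whose images under $W$ have last component $\gamma$.

Let $\mathcal C$ be the closed cone generated by the columns of $W$, and let $b=(\br,\gamma)$. Only finitely many cones can occur, so $b\in\mathcal C$ if $\delta_0$ is small. By Birch's theorem~\cite[\S4.2]{Fulton}, the map
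\[
\theta\mapsto\sum a_{j,J}e^{\langle\theta,w_{j,J}\rangle}w_{j,J}
\]
is a diffeomorphism from the span of $\mathcal C$ onto its relative interior. The segment from $Wa$ to $b$ therefore lifts to a path $a(u)$, $0\le u<1$, which corresponds to a path in the orbit of $G$.

In orthonormal coordinates on the span of $\mathcal C$, and with $A=\diag a(u)$, we have
\[
\dot a(u)=AW^T(WAW^T)^{-1}(b-Wa(0)).
\]
By Cramer's rule and Cauchy--Binet, $AW^T(WAW^T)^{-1}$ is a convex combination of the inverses of the invertible maximal square submatrices of $W$, padded with zeros~\cite{BT}. Hence $|\dot a(u)|\le C\delta$.

The Pl\"ucker coordinates keep their signs along the path. They therefore converge as $u\to1$, and they move by at most $C\sqrt\delta$. Each $P_j$ is a quadratic function of its unit Pl\"ucker vector, so the limit is the required $G'$.

It remains to show that $b$ is in the relative interior of $\mathcal C$ under the last hypothesis. Every $y_J$ with $|J|=\beta d_j$ lies in the hypersimplex $\Delta_j=\{y\in[0,1]^N:\sum y_i=d_j\}$. If $G$ is generic, then all vertices of $\Delta_j$ occur, by taking $J$ to be a union of blocks. The Minkowski sum $\sum\gamma_j\Delta_j$ is the convex hull of the permutations of $\widetilde\blam$. By Rado's theorem~\cite{MOA}, strong admissibility says that $\br$ is in its relative interior. Hence $\br=\sum\gamma_jy_j$ with each $y_j$ in the relative interior of $\Delta_j$, and the claim follows.
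\end{proof}

\section{Riemannian Geometry of FUNTF Space}\label{sec:riemannian}

In this section $2\le d\le N-2$, and $C,c$ are positive absolute constants that may change from line to line. We put $\rho=d/N$ and identify scalars with multiples of $\Id$.

For a FUNTF $F$, the matrix $P=\rho F^*F$ is an orthogonal projection of rank $d$. We write $Q=\Id-P$ and $\Gr$ for the Grassmannian of all rank $d$ projections. After this rescaling,
\[
M=\{P\in\Gr:P_{ii}=\rho\text{ for all }i\}.
\]
Up to scale, $F\mapsto P$ is the Riemannian submersion from a Stiefel manifold to $\Gr$, and its fibers are isometric. The manifold $M^\circ$ is nonempty, since it contains the image of a generic orbit point supplied by Proposition~\ref{prop:restore}; see the start of Section~\ref{sec:general}. By Proposition~\ref{prop:dimension}, a random FUNTF therefore yields the normalized Riemannian volume on $M^\circ$.

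We write $\E$ for expectation in this measure, and $\E_X,\E_T,\dots$ for auxiliary Gaussian averages at a fixed $P$. The Laplacian and gradient of $M^\circ$ are $\Delta$ and $\nabla$. Those of $\Gr$ carry a subscript.

\subsection{The Grassmannian}

The orthogonal projection of Hermitian matrices onto $T_P\Gr$ is
\[
\pi(B)=PBQ+QBP=[[B,P],P],
\]
and the second fundamental form of $\Gr$ is $\mathrm{II}(X,X)=2X^2(Q-P)$.

Let $X$ be a standard Gaussian vector in $T_P\Gr$. In a basis adapted to $P$, its off-diagonal $d\times(N-d)$ block $Y$ has independent real components of variance $\frac12$. Thus $YY^*$, $Y^*Y$, and $YBY$ have means $\frac\beta2(N-d)$, $\frac\beta2d$, and $(1-\frac\beta2)B^*$, respectively. It follows that
\begin{align}
\Delta_\Gr P&=\E_X\mathrm{II}(X,X)=-\beta N(P-\rho),\label{eq:grlap}\\
\E_X|u^*Xv|^2&=\tfrac\beta2\big(|Pu|^2|Qv|^2+|Qu|^2|Pv|^2\big)+(2-\beta)\re(u^*Pv\,v^*Qu).\label{eq:cov}
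\end{align}

\subsection{The Graph Laplacian of a Frame}

Unlabelled sums in this section run over pairs $i<j$. Put $w_{ij}=|P_{ij}|^2$ and $b_{ij}=e_i-e_j$. For a real symmetric matrix $A$, put $A[ij]=b_{ij}^TAb_{ij}$. Define
\[
L=\sum w_{ij}b_{ij}b_{ij}^T .
\]
For $T=\diag(t)$ with $t$ real, we have $|\pi(T)|^2=|[T,P]|^2=2t^TLt$. The spectral gap of such operators also governs the convergence of frame scaling~\cite{KLR}.

Let $P\in M^\circ$. Then $L$ is invertible on $\one^\perp$. Let $R$ be its pseudoinverse and $\Pi$ the projection onto $\one^\perp$. Since $\tr L=N\rho(1-\rho)$ is constant on $M$, so is
\[
k=\frac{N-1}{N\rho(1-\rho)} .
\]
The nonzero eigenvalues $\ell_1,\dots,\ell_{N-1}$ of $kL$ have mean $1$. We measure their spread by
\[
D=-\sum_a\log\ell_a,\qquad\Theta=\sum_a\Big(\frac1{\ell_a}-1\Big)=\sum_a\frac{(1-\ell_a)^2}{\ell_a}.
\]
The sublevel sets of $D$ in $M^\circ$ are compact, because $D\to\infty$ at decomposable points. Also
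\begin{equation}\label{eq:DTheta}
0\le D\le\Theta\le3e^D .
\end{equation}
For the last inequality, put $y_a=\ell_a-1-\log\ell_a\ge0$, so that $D=\sum_ay_a$. The bound $e^x-1-x\ge x^2/3$ for $x\ge-1$ gives $(1-\ell_a)^2/\ell_a\le3(e^{y_a}-1)$, and $\sum_a(e^{y_a}-1)\le e^D-1$.

Put $R'=R-k\Pi$, and let $\Gamma$ be the Hermitian matrix with entries $\Gamma_{ij}=R'[ij]P_{ij}$ and zero diagonal. Then
\begin{equation}\label{eq:traces}
\sum R'[ij]=N\tr R'=Nk\Theta,\qquad\langle\Gamma,P-\rho\rangle=2\tr(R'L)=0 .
\end{equation}
The derivative of $D$ in a direction $X\in T_PM$ is $-\langle\Gamma,X\rangle$, so $|\nabla D|\le|\Gamma|$.

Replacing $P$ by $Q$ exchanges $d$ and $N-d$, fixes $L,k,D,\Theta$, and negates $\Gamma$. When estimating these quantities we may therefore assume $N\ge2d$. In that case
\begin{equation}\label{eq:kbounds}
0\le k-\rho^{-1}\le2,\qquad k\rho\le2,\qquad L\preceq\rho\Pi .
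\end{equation}
The last inequality holds because $\rho-L=(|P_{ij}|^2)$ is the Gram matrix of the matrices $\rho f_if_i^*$.

\begin{lem}\label{lem:gamma}
We have $|\Gamma|^2\le C\Theta$.
\end{lem}

\begin{proof}
Assume $N\ge2d$, and let $A=\Pi-kL$. Then $R'=RA=kA+ARA$. The matrix $A$ has zero diagonal, and $A_{ij}=kw_{ij}-1/N$ for $i\ne j$. By~\eqref{eq:kbounds} we have $\ell_a\le2$, so $|A|^2\le2\Theta$. Since $w_{ij}\le\rho^2$,
\[
\sum w_{ij}k^2A[ij]^2\le4k^2\rho^2\sum A_{ij}^2\le16\Theta .
\]
Next,
\[
|Ae_i|^2=k^2\sum_{j\ne i}w_{ij}^2-\frac{N-1}{N^2}\le k^2\rho^3\le4\rho,
\]
so $|Ab_{ij}|^2\le16\rho$. By Cauchy--Schwarz,
\[
\sum w_{ij}(ARA)[ij]^2\le16\rho\sum w_{ij}|RAb_{ij}|^2=16\rho\tr(RA^2)=16\rho k\Theta\le32\Theta .
\]
The lemma follows, since $|\Gamma|^2=2\sum w_{ij}R'[ij]^2$.
\end{proof}

\subsection{Mean Curvature}

The space $T_PM$ consists of the elements of $T_P\Gr$ with zero diagonal. Its orthogonal complement in $T_P\Gr$ consists of the $\pi(T)$ with $T$ real diagonal. If the diagonal of $T$ is a centered Gaussian vector with covariance $R/2$, then $\pi(T)$ is a standard Gaussian vector in this complement.

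More generally, suppose the diagonal of $S$ is centered Gaussian with covariance $\kappa\Pi+R'$. Then
\begin{equation}\label{eq:schur}
\E_S\,PSQSP=\kappa(1-\rho)P+\tfrac12P\Gamma P,\qquad\E_S\,QSPSQ=\kappa\rho Q-\tfrac12Q\Gamma Q .
\end{equation}
Indeed, $\E_S\,SPS$ and $\E_S\,SQS$ are the entrywise products of the covariance with $P$ and $Q$. Adding $v\one^T+\one v^T$ to the covariance does not affect the compressions in~\eqref{eq:schur}. Modulo such matrices, $\Pi$ equals $\Id$ and $R'$ equals $-\frac12(R'[ij])_{i,j}$.

\begin{prop}\label{prop:curvature}
Let $\Gamma^\perp$ be the component of $\Gamma$ orthogonal to $T_PM$ in the space of Hermitian matrices. Then
\[
\Delta P=-(\beta N-k)(P-\rho)+\tfrac12\Gamma^\perp .
\]
The mean curvature vector $H$ of $M^\circ$ in $\Gr$, taken as a trace, satisfies $|H|\le\frac12|\Gamma|$.
\end{prop}

\begin{proof}
Let $T$ have covariance $R/2$. By~\eqref{eq:schur},
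\[
\E_T\mathrm{II}(\pi(T),\pi(T))=2\E_T(QTPTQ-PTQTP)=-k(P-\rho)-\tfrac12(\Gamma-\pi(\Gamma)).
\]
Subtracting this from~\eqref{eq:grlap} gives the trace of $\mathrm{II}$ over $T_PM$. Hence
\[
\Delta P=-(\beta N-k)(P-\rho)+\tfrac12(\Gamma-\pi(\Gamma))+H .
\]
The matrices $\Delta P$, $P-\rho$, and $\Gamma$ all have zero diagonal, so $H-\frac12\pi(\Gamma)\in T_PM$. Since $H\perp T_PM$, it is the component of $\frac12\pi(\Gamma)$ orthogonal to $T_PM$. Both assertions follow.
\end{proof}

\subsection{Controlling the Singularities}

The error term $\Gamma$ can blow up at orthodecomposable frames. We show that it is nevertheless bounded in very high moments, using $D$ as a Lyapunov function in the sense of~\cite{Khasminskii}.

\begin{lem}\label{lem:drift}
On $M^\circ$ we have $\Delta D\le-2\beta(N-1)\Theta+C(N+\Theta)$.
\end{lem}

\begin{proof}
Assume $N\ge2d$. Put $\kappa=k-\rho^{-1}\in[0,2]$ and $R''=R-\rho^{-1}\Pi=\kappa\Pi+R'$. By~\eqref{eq:kbounds}, $R''$ is positive semidefinite. By~\eqref{eq:traces} and Lemma~\ref{lem:gamma},
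\begin{equation}\label{eq:twosums}
\sum w_{ij}R''[ij]=\kappa\tr L\le2d,\qquad\sum w_{ij}R''[ij]^2\le C(d+\Theta).
\end{equation}

Let $X$ be a standard Gaussian vector in $T_PM$, and let $\dot L=\sum\dot w_{ij}b_{ij}b_{ij}^T$ be the derivative of $L$ along $X$. Since $\sum w_{ij}$ is constant on $M$, the chain rule gives
\[
\Delta D=-\sum R'[ij]\Delta w_{ij}+\E_X\tr(R\dot LR\dot L),\qquad\sum R'[ij]\Delta w_{ij}=2\sum R'[ij]\,\E_X|X_{ij}|^2+\langle\Gamma,\Delta P\rangle .
\]
By Proposition~\ref{prop:curvature} and~\eqref{eq:traces}, $\langle\Gamma,\Delta P\rangle=\frac12|\Gamma^\perp|^2\ge0$. Let $T$ have covariance $R/2$. By~\eqref{eq:cov},
\begin{equation}\label{eq:entryvar}
\E_X|X_{ij}|^2=\beta\rho(1-\rho)-(2-\beta)w_{ij}-\E_T|\pi(T)_{ij}|^2\le6\rho .
\end{equation}
Let $S$ be independent of $T$, with covariance $R''$. Using~\eqref{eq:traces} and $R'[ij]\le R''[ij]$, we obtain
\[
\Delta D\le-2\beta(N-1)\Theta+\E_{S,T}\big|[S,\pi(T)]\big|^2+\E_X\tr(R\dot LR\dot L).
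\]
We bound the last two terms in turn.

\emph{The commutator term.} The Jacobi identity gives
\[
[S,\pi(T)]=[[S,[T,P]],P]+[[T,P],[S,P]].
\]
Commutation with $P$ does not increase the norm $|\cdot|$. By~\eqref{eq:twosums}, the mean square of the first summand is therefore at most
\[
\sum w_{ij}R''[ij]R[ij]=\sum w_{ij}R''[ij]\big(R''[ij]+2\rho^{-1}\big)\le C(N+\Theta).
\]
For the second summand, put $U=(1-\rho)P+\rho Q$ and $V=\frac12(P\Gamma P-Q\Gamma Q)$. By~\eqref{eq:schur},
\[
-\E_T[T,P]^2=\tfrac12(kU+V),\qquad-\E_S[S,P]^2=\kappa U+V .
\]
Here $\langle U,V\rangle=\frac12\langle P-\rho,\Gamma\rangle=0$, $|U|^2\le d$, and $|V|\le|\Gamma|$. Both $[T,P]$ and $[S,P]$ are skew-Hermitian, so the mean square of their commutator is at most
\[
4\,\E_{S,T}\big|[T,P][S,P]\big|^2=2\langle kU+V,\kappa U+V\rangle\le C(N+\Theta).
\]

\emph{The trace term.} We have
\[
\tr(R\dot LR\dot L)=\rho^{-2}|\dot L|^2+2\rho^{-1}\tr(R''\dot L^2)+\tr(R''\dot LR''\dot L).
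\]
Since $\dot L$ has zero diagonal, \eqref{eq:entryvar} gives $\E_X|\dot L|^2\le8\sum w_{ij}\E_X|X_{ij}|^2\le Cd\rho$. So the first term has mean at most $CN$.

The $\dot w_{ij}$ are the inner products of $X$ with mutually orthogonal matrices of squared norms $2w_{ij}$. Their covariance matrix is thus at most $\diag(2w_{ij})$. Consequently, every nonnegative quadratic form $q$ on symmetric matrices satisfies
\[
\E_Xq(\dot L)\le2\sum w_{ij}\,q(b_{ij}b_{ij}^T).
\]
So the remaining two terms have total mean at most $8\rho^{-1}\sum w_{ij}R''[ij]+2\sum w_{ij}R''[ij]^2$. By~\eqref{eq:twosums}, this is at most $C(N+\Theta)$.
\end{proof}

\begin{prop}\label{prop:lyapunov}
There is an absolute constant $N_0$ such that, for $N\ge N_0$, we have $\|\Theta\|_p\le C$ whenever $1\le p\le cN$. Moreover, if $g\in C^1(\Gr)$ and $\varphi\in C^2(\Gr)$, then
\begin{equation}\label{eq:green}
\E[g\,\Delta\varphi]=-\E\langle\nabla g,\nabla\varphi\rangle .
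\end{equation}
\end{prop}

\begin{proof}
For large $N$, Lemma~\ref{lem:drift} gives $\Delta D\le-N\Theta+CN$. Choose a smooth nonincreasing function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $h(x)=e^{px}\chi(x/j)$. Then $h(D)$ has compact support in $M^\circ$, and $h'\le ph$. Integration by parts and Lemma~\ref{lem:gamma} yield
\[
\E[h(D)(N\Theta-CN)]\le\E[h'(D)|\nabla D|^2]\le Cp\,\E[h(D)\Theta].
\]
For $p\le cN$, we conclude that $\E[h(D)(\Theta-C_1)]\le0$ with $C_1$ absolute.

Recall that $D\le\Theta$. The integrand is therefore at least $-C_1e^{pC_1}$ everywhere, and at least $h(D)$ where $D\ge C_1+1$. Letting $j\to\infty$ gives
\[
\E e^{pD}\le(1+C_1)e^{p(C_1+1)}.
\]
The moment bound now follows from~\eqref{eq:DTheta}.

To prove~\eqref{eq:green}, integrate by parts with $g\chi(D/j)$ in place of $g$. By Proposition~\ref{prop:curvature} and the moment bound, both $\Delta\varphi$ and $|\nabla D|$ are integrable. We may therefore let $j\to\infty$.
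\end{proof}

We take $N_0\ge5$ large enough that $p=7$ is allowed.

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{General Frame Spaces}\label{sec:general}

First observe that a full spark frame is not orthodecomposable. Otherwise its vectors would split between two complementary proper subspaces. Since $N>d$, one of these would contain more of the vectors than its dimension, giving a dependent set of size at most $d$. In particular, if $\br$ is strongly admissible, then Proposition~\ref{prop:restore} applied to a generic matrix near $M$ produces a point of $M^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts 1 and 2.} Let $G\in\orb$, and let $E$ be a projection of rank $k$. Then $\langle E,G\rangle$ is a combination of the eigenvalues of $G$ with coefficients in $[0,1]$ summing to $k$. It is thus at most $\lambda_1+\dots+\lambda_k$. Taking $E$ to be a coordinate projection shows that~\eqref{eq:admissible} is necessary. Conversely, under~\eqref{eq:admissible}, Horn's theorem~\cite{Horn} gives a real matrix in $M$, and hence a frame over any $\K$.

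Suppose equality holds in~\eqref{eq:admissible} for some $k\le d$, and let $G\in M$. The projection onto the first $k$ coordinates then maximizes $\langle E,G\rangle$, so it commutes with $G$. Thus $G$ is decomposable, and the corresponding frames are not full spark.

\emph{Part 3: density and measure.} Openness is clear. Given $G\in M$, apply Proposition~\ref{prop:restore} to generic matrices tending to $G$. This gives generic points of $M$ tending to $G$, so full spark frames are dense. In particular, $M$ has dimension $n$.

Let $n'$ be the dimension of $\frames(\br)$, and let $\mathcal Z_I\subset\frames(\br)$ be the set on which $F_I$ is singular. By Proposition~\ref{prop:dimension}, $\dim\mathcal Z_I\le n'-\beta$. So full spark frames have full measure.

\emph{Part 3: the upper bound.} Suppose that $F\in\frames(\br)$ and that $\tau=\smin(F_I)$ is small. Choose unit vectors $u\in\K^d$ and $v\in\K^I\subset\K^N$ with $F_Iv=\tau u$ and $F_I^*u=\tau v$. Set $F'=F-\tau uv^*$. Then $F'_I$ is singular, and
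\[
F'F'^*=FF^*-\tau^2uu^*,\qquad|f_i'|^2=r_i-\tau^2|v_i|^2 .
\]
Although $F'$ is at distance $\tau$ from $F$, it violates the constraints by only $O(\tau^2)$.

Let $F''=(FF^*)^{1/2}(F'F'^*)^{-1/2}F'$. This frame lies in $\frames$ and is within $O(\tau^2)$ of $F'$. Its Gram matrix lies in $Z_I$, and has diagonal within $O(\tau^2)$ of $\br$. Since $Z_I$ is closed and invariant, Proposition~\ref{prop:restore} gives a point of $M\cap Z_I$ at distance $O(\tau)$. Lifting this point to a frame, we obtain
\[
\operatorname{dist}(F,\mathcal Z_I)\le C\smin(F_I)
\]
whenever the right side is sufficiently small.

We now use two standard facts about a bounded semialgebraic set of dimension $m$~\cite[Chapter~5]{YC}. For $\varepsilon\le1$, it can be covered by $O(\varepsilon^{-m})$ balls of radius $\varepsilon$. Its $m$-dimensional measure in any such ball is $O(\varepsilon^m)$. Applying the first fact to $\mathcal Z_I$ and the second to $\frames(\br)$ bounds the probability in~\eqref{eq:smallball} by $C\varepsilon^{-(n'-\beta)}\varepsilon^{n'}=C\varepsilon^\beta$.

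\emph{Part 3: the lower bound.} Suppose that $M^\circ\cap Z_I\neq\emptyset$. Since $Z_I$ has pure codimension $\beta$, Proposition~\ref{prop:product} shows that $\mathcal Z_I$ contains a submanifold of codimension $\beta$ in the smooth part of $\frames(\br)$. Its $\varepsilon$-neighborhood has measure at least a positive multiple of $\varepsilon^\beta$. On that neighborhood $\smin(F_I)\le\varepsilon$, because $\smin$ is $1$-Lipschitz.
\end{proof}

\begin{remark}
The hypothesis of the lower bound holds for FUNTFs with $d=2$ and $N\ge5$. Take $f_j=(\cos\theta_j,\sin\theta_j)^T$, where the numbers $e^{2\sqrt{-1}\theta_j}$ are the edges of a closed, noncollinear polygon with two equal edges. So the exponent $\beta$ cannot be increased in either theorem.
\end{remark}

\subsection{Restricted Isometry}

We estimate moments by integration by parts, as in Stein's method for concentration~\cite{Chatterjee}.

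\begin{proof}[Proof of Theorem~\ref{thm:funtf}, parts 2 and 3]
Let $\varphi(P)=x^*Px-\rho=\rho(|Fx|^2-1)$. Then
\[
|\nabla\varphi|^2\le|\pi(xx^*)|^2=2|Px|^2|Qx|^2\le2(\rho+|\varphi|).
\]
By Proposition~\ref{prop:curvature} and Lemma~\ref{lem:gamma},
\[
|\Delta\varphi+(\beta N-k)\varphi|\le C\sqrt\Theta .
\]
For $N\ge5$ we have $k\le\frac{N(N-1)}{2(N-2)}\le\frac23N$, so $\beta N-k\ge N/3$.

Suppose that $N\ge N_0$ and $2\le p\le cN$. Apply~\eqref{eq:green} with $g=\varphi|\varphi|^{p-2}$. H\"older's inequality and Proposition~\ref{prop:lyapunov} give
\[
\tfrac N3\|\varphi\|_p^2\le2p(\rho+\|\varphi\|_p)+C\|\varphi\|_p .
\]
Hence $\|\varphi\|_p\le C(\sqrt{p\rho/N}+p/N)$. This bound also holds when $p>cN$ or $N<N_0$, because $|\varphi|\le1$. Dividing by $\rho$, we get
\[
\big\||Fx|^2-1\big\|_p\le C\big(\sqrt{p/d}+p/d\big)\qquad\text{for all }p\ge2 .
\]
Part 2 follows from Markov's inequality, with $p$ a small multiple of $d\min(t,t^2)$. If this value is below $2$, the claim is trivial after decreasing $c$.

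Part 3 follows by the net argument of~\cite{BDDW}. For each $|J|=s$, the unit sphere of $\K^J$ has a $\frac14$-net with at most $9^{4s}$ points. The norm $\|F_J^*F_J-\Id\|$ is at most twice the maximum of $||Fx|^2-1|$ over this net. Therefore
\[
\PP(\delta_s(F)\ge\delta)\le2(eN/s)^s9^{4s}e^{-cd\delta^2/4},
\]
and the claim follows after decreasing $c$.
\end{proof}

\subsection{The Least Singular Value}

Let $x_1\le\dots\le x_d$ be the eigenvalues of $P_{II}$, so that $x_1=\rho\,\smin(F_I)^2$. Since $\rho\sigma_*^2=1/(d(N-d))$, part 1 of Theorem~\ref{thm:funtf} compares $x_1$ with $1/(d(N-d))$.

This comparison is unchanged when $(P,I)$ is replaced by $(Q,I^c)$. Indeed, write $P=U^*U$ with $UU^*=\Id$. The matrix $U_I$ is square, so $1-x_1=\|U_{I^c}\|^2=\|P_{I^cI^c}\|$. Thus $x_1$ is also the least eigenvalue of $Q_{I^cI^c}$.

We may therefore assume $N\ge2d$, and we work at the scale $\eta=1/(Nd)$. For $z>0$, define
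\[
\varphi_z=\sum_a\log(x_a+z),\qquad m(z)=\sum_a\frac1{x_a+z},\qquad q(z)=\sum_a\frac{x_a(1-x_a)}{(x_a+z)^2}\le m(z).
\]
For a smooth function $f$, the Grassmannian gradient of $\sum_af(x_a)$ is $\pi(f'(P_{II}))$. Its squared norm is $2\sum_ax_a(1-x_a)f'(x_a)^2$. In particular,
\begin{equation}\label{eq:grads}
|\nabla_\Gr\varphi_z|^2=2q(z),\qquad|\langle\nabla m(z),\nabla\varphi_z\rangle|\le2m(z)q(z).
\end{equation}
The next identity plays the role of the loop equation of random matrix theory~\cite{Johansson}.

\begin{lem}\label{lem:loop}
Let $\omega$ be a compactly supported probability measure on $(0,\infty)$, and let $\varphi=\int\varphi_z\,d\omega(z)$. Then
\[
\Delta\varphi=\int\Big[\beta z(1+z)m(z)^2+\beta(N-2d)zm(z)+(\beta-2)q(z)\Big]d\omega(z)-\beta d(N-d)+\mathcal E,
\]
where $|\mathcal E|\le CN(1+\Theta)+C\sqrt\Theta\,|\nabla_\Gr\varphi|$.
\end{lem}

\begin{proof}
Let $u_a\in\K^I$ be orthonormal eigenvectors of $P_{II}$, and abbreviate $m=m(z)$ and $q=q(z)$. By~\eqref{eq:grlap} and~\eqref{eq:cov}, with $X$ standard Gaussian in $T_P\Gr$,
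\begin{align*}
\Delta_\Gr\varphi_z&=\sum_a\frac{\beta N(\rho-x_a)}{x_a+z}-\sum_{a,b}\frac{\E_X|u_a^*Xu_b|^2}{(x_a+z)(x_b+z)}\\
&=\beta dm-\beta N(d-zm)-\beta(d-zm)\big((1+z)m-d\big)-(2-\beta)q .
\end{align*}
Expanding gives the stated main terms. So $\mathcal E=\Delta\varphi-\Delta_\Gr\varphi$.

Fix $P\in M^\circ$, and let $T$ have covariance $R/2$, evaluated at this point. Let $V$ be the vector field $\pi(T)$ on $\Gr$, which is the gradient of $\langle T,\cdot\,\rangle$. For the Levi-Civita connection of $\Gr$, we have $\nabla_VV=\frac12\nabla_\Gr|V|^2$. At $P$, this has mean
\[
\tfrac12\sum_{i<j}R[ij]\nabla_\Gr w_{ij}=\tfrac12\pi\big(\Gamma+2k(P-\rho)\big)=\tfrac12\pi(\Gamma).
\]
Consequently,
\[
\mathcal E=-\E_T\operatorname{Hess}_\Gr\varphi(V,V)+\langle\nabla_\Gr\varphi,H\rangle=-\E_TVV\varphi+\big\langle\nabla_\Gr\varphi,\tfrac12\pi(\Gamma)+H\big\rangle .
\]
The last term is at most $C\sqrt\Theta\,|\nabla_\Gr\varphi|$ in absolute value.

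The flow of $V$ for time $u$ multiplies the range of $P$ by $e^{uT}$. Write $P=U^*U$, where $U$ has columns $p_i$. Along the flow,
\[
\varphi_z=\log\det\sum_i(z+1_{i\in I})e^{2ut_i}p_ip_i^*-\log\det\sum_ie^{2ut_i}p_ip_i^*,
\]
where $\det$ denotes the product of the eigenvalues. Each of these two logarithms has first derivative $2\langle T,\widetilde P\rangle$, where $\widetilde P$ is the projection onto a diagonally rescaled copy of the range of $P$ and follows the same flow. Its second derivative is therefore $4\sum_{i<j}|\widetilde P_{ij}|^2(t_i-t_j)^2$.

Now $\sum_{i<j}|\widetilde P_{ij}|^2\le d/2$ and $R[ij]\le2\|R\|\le2k(2+\Theta)$. So each second derivative has mean between $0$ and $2dk(2+\Theta)\le4N(2+\Theta)$. This bounds $|\E_TVV\varphi|$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:funtf}, part 1]
We first prove that
\begin{equation}\label{eq:goal}
\PP(x_1\le u\eta)\le Cu^{\beta/2}\qquad(0<u<1).
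\end{equation}
This gives the upper bound, since $1/(d(N-d))\le2\eta$. The finitely many cases with $N<N_0$ follow from Theorem~\ref{thm:main}, so assume $N\ge N_0$.

\emph{Step 1: scales above $\eta$.} Apply~\eqref{eq:green} with $g=m=m(z)$ and $\varphi=\varphi_z$. Lemma~\ref{lem:loop}, \eqref{eq:grads}, and $\sqrt{\Theta q}\le\Theta+m$ give
\[
z\,\E m^3\le C\,\E\big[m^2+\eta^{-1}(1+\Theta)m\big].
\]
By H\"older's inequality, $z\|m\|_3^2\le C\|m\|_3+C/\eta$. Hence
\begin{equation}\label{eq:bulk}
\|m(z)\|_3\le\frac C{\sqrt{z\eta}}\qquad(z\ge\eta).
\end{equation}

\emph{Step 2: the real case.} Put $\tau=u\eta$, and let $\omega$ be the arcsine law on $[\tau,\eta]$. Then
\[
\psi(x):=\int\frac{d\omega(z)}{x+z}=\frac1{\sqrt{(x+\tau)(x+\eta)}} .
\]
For the corresponding $\varphi$, we have $|\nabla_\Gr\varphi|^2\le2\sum_ax_a\psi(x_a)^2\le2m(\eta)$. Also
\[
zm(z)^2-q(z)\ge\sum_a\frac{z-x_a}{(x_a+z)^2},
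\]
and
\[
\int\frac{z-x}{(x+z)^2}\,d\omega(z)=\psi(x)+2x\psi'(x)=\frac{\tau\psi(x)}{x+\tau}-\frac{x\psi(x)}{x+\eta}\ge\frac{\tau\psi(x)}{x+\tau}-\frac1{x+\eta}.
\]
Since $\E\Delta\varphi=0$, Lemma~\ref{lem:loop} and~\eqref{eq:bulk} imply
\[
\E\sum_a\frac{\tau\psi(x_a)}{x_a+\tau}\le C\,\E m(\eta)+\frac C\eta\le\frac C\eta .
\]
When $x_1\le\tau$, the sum is at least $1/(4\sqrt{\tau\eta})$. This proves~\eqref{eq:goal} for $\beta=1$.

\emph{Step 3: the complex and quaternionic cases.} Let $\alpha=\beta/2\in\{1,2\}$, and apply~\eqref{eq:green} with $g=m^{\alpha-1}$ and $\varphi=\varphi_z$. When $\alpha=2$, the term $(\beta-2)mq$ absorbs the gradient term, by~\eqref{eq:grads}. When $\alpha=1$, both terms vanish. In either case,
\[
z\,\E m^{\alpha+1}\le C\,\E\Big[m^{\alpha-1}\Big(\eta^{-1}(1+\Theta)+\sqrt{\Theta m}\Big)\Big].
\]
In terms of $Y_u=\eta\,m(u\eta)$, this implies
\begin{equation}\label{eq:boot}
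u\,\E Y_u^{\alpha+1}\le C\,\E\big[(1+\Theta)(1+Y_u)^{\alpha-1/2}\big].
\end{equation}

Fix $u_0\in(0,1)$ and put $A=1+\sup_{u_0\le u\le1}u\,\E Y_u^{\alpha+1}$. This is finite, since $Y_u\le d/u$. We claim that
\[
\PP(Y_u\ge t)\le8At^{-\alpha}\qquad(u_0\le u\le1,\ t\ge1).
\]
For $1/t\le u$, this is Markov's inequality. For $1/t>u$, note that $\frac{d}{du}(1/Y_u)\le1$. So $Y_u\ge t$ implies $Y_{1/t}\ge t/2$, and we apply Markov's inequality to $Y_{1/t}$.

With $p=\alpha-\frac14$, the claim gives $\E(1+Y_u)^p\le CA^{p/\alpha}$. By H\"older's inequality and $\|\Theta\|_7\le C$, the right side of~\eqref{eq:boot} is then at most $CA^{1-1/(2\alpha)}$. Thus $A\le CA^{1-1/(2\alpha)}$, so $A\le C$ independently of $u_0$. Finally, $x_1\le u\eta$ implies $Y_u\ge1/(2u)$. Markov's inequality now gives~\eqref{eq:goal}.

\emph{Step 4: sharpness of the scale.} It remains to show that $\PP(x_1\le C\eta)\ge c$. We always have $x_1\le\rho=d^2\eta$. We may thus assume that $d$ exceeds any fixed constant, and in particular that $N\ge N_0$.

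Take $z=t\eta\le1$ with $t\ge1$. From $\E\Delta\varphi_z=0$, Lemma~\ref{lem:loop}, and~\eqref{eq:bulk}, we obtain
\[
\frac1{2\eta}\le8z\,\E m(z)^2+\frac C\eta\Big(\frac1{\sqrt t}+\frac{\sqrt t}d\Big).
\]
Fix a large absolute constant $t$. For all large $d$, it follows that $\|\eta m(t\eta)\|_2\ge c_1$, with $c_1>0$ absolute.

On the event $x_1\ge t'\eta$, we have $m(t\eta)\le2m(t'\eta)$. By~\eqref{eq:bulk}, we can fix an absolute $t'$ with $\|2\eta m(t'\eta)\|_2\le c_1/2$. Therefore
\[
\frac{c_1}2\le\big\|\eta m(t\eta)\,1_{x_1<t'\eta}\big\|_2\le\|\eta m(t\eta)\|_3\,\PP(x_1<t'\eta)^{1/6}\le C\,\PP(x_1<t'\eta)^{1/6},
\]
which completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

The full measure argument applies to properties other than full spark. Let $\mathcal X\subset\K^{d\times N}$ be a Borel null set which is invariant under changes of basis in $\K^d$ and under positive rescalings of the columns. The row spaces of its full rank elements form a null set in the Grassmannian, and its preimage in $\orb$ is null and invariant. By Propositions~\ref{prop:product} and~\ref{prop:dimension}, $\mathcal X$ is null in $\frames(\br)$ for every strongly admissible $\br$.

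The two main theorems differ in scope. Theorem~\ref{thm:main} covers all norms and spectra, but we have not determined how its constant depends on them. Theorem~\ref{thm:funtf} has absolute constants, but only for FUNTFs. Its proof uses the fact that the diagonal of $\Delta_\Gr P$ vanishes on $M$. For unequal norms this fails, and the mean curvature acquires an additional term of leading order. We do not know whether
\[
\PP\big(\smin(F_I)\le\varepsilon\cdot\operatorname{median}\smin(F_I)\big)\le C\varepsilon^\beta
\]
holds with an absolute constant for all strongly admissible data.

\end{document}
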